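\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof that acyclic graphs with at least $2\ell+1$ vertices
are $\ell$-recognizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\baselineskip 16pt

\begin{abstract}
Deleting $\ell$ vertices from an $n$-vertex graph in all possible ways produces
a multiset of unlabeled graphs, called its {\it $(n-\ell)$-deck}.  Kostochka,
Nahvi, West, and Zirlin proved that this deck determines whether the graph is
acyclic when $n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$, which is sharp.  We give a
short, self-contained proof of their theorem by counting small components.
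The boundary case $n=2\ell+1$ needs no separate treatment.
\end{abstract}

\section{Introduction}

The induced subgraphs with $k$ vertices in a graph, taken up to isomorphism and
with multiplicity, form its {\it $k$-deck}; each is a {\it card}.  In an
$n$-vertex graph, a set of $j$ vertices with $j\le k$ lies in exactly
$\binom{n-j}{k-j}$ cards, so the $j$-deck can be computed from the $k$-deck.
When no other graph has the same $(n-\ell)$-deck, the graph is
{\it $\ell$-reconstructible}.  Following a suggestion of Kelly~\cite{Kel},
Manvel~\cite{Man} posed a version of the Reconstruction Conjecture for these
decks.

\begin{conjecture}[\rm\cite{Kel,Man}]
For each fixed $\ell$, all but finitely many graphs are $\ell$-reconstructible.
\end{conjecture}

To reconstruct the graphs in a family, one usually begins by showing that
membership in the family can be decided from the deck (see~\cite{BH}).  A family
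of $n$-vertex graphs is {\it $\ell$-recognizable} when no member shares its
$(n-\ell)$-deck with a nonmember.  Our purpose is to give a short proof of the
following theorem of Kostochka, Nahvi, West, and Zirlin.

\begin{theorem}[\rm\cite{KNWZ}]\label{main}
If $n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$, then an $n$-vertex graph having the
same $(n-\ell)$-deck as an $n$-vertex acyclic graph is itself acyclic.
\end{theorem}

Trees are the acyclic graphs with $n-1$ edges, and the edges are counted by the
$2$-deck.

\begin{corollary}[\rm\cite{KNWZ}]\label{trees}
If $n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$, then the $n$-vertex trees form an
$\ell$-recognizable family.
\end{corollary}

Both hypotheses are needed.  Write $P_k$ and $C_k$ for the path and cycle with
$k$ vertices, and $+$ for disjoint union.  Spinoza and West~\cite{SW} showed that
the $\ell$-decks of $P_{2\ell}$ and $C_{\ell+1}+P_{\ell-1}$ coincide.  For
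$(n,\ell)=(5,2)$, the deck does not distinguish $C_4+P_1$ from the star
$K_{1,3}$ with one edge subdivided.

N\'ydl~\cite{Nyd} conjectured that nonisomorphic $n$-vertex trees have different
$(n-\ell)$-decks when $n\ge2\ell+1$.  Groenland, Johnston, Scott, and
Tan~\cite{GJST} found an exception at $(n,\ell)=(13,6)$ and proved that trees
with at least $(9+o(1))\ell$ vertices are $\ell$-reconstructible.  The
improvement to $6\ell+11$ in~\cite{KNWZt} uses Corollary~\ref{trees} as its
first step.  Groenland et al.\ also gave short proofs that trees are
$\ell$-recognizable when $n\ge3\ell+4$ and that connected graphs are
$\ell$-recognizable when $n\ge10\ell$.

The proof of Theorem~\ref{main} in~\cite{KNWZ} and its revision in~\cite{KNWZr}
follow a common plan.  The deck is used to count the vertices and edges that are
centers of subtrees with certain diameters, and a marking process bounds these
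numbers in a forest.  This handles $n\ge2\ell+2$.  The case $n=2\ell+1$ then
takes a further structural analysis, including a bound on the number of long
paths in spiders and related trees.

We count components instead.  If a graph $H$ with a cycle has the same deck as
a forest $F$, then some small tree $T$ occurs as a component more often in $H$
than in $F$.  On the other hand, the deck counts the components isomorphic to
$T$, provided that every copy of $T$ fits in a card together with its neighbors.
In $H$, such a set with more than half of the vertices misses the component $T$,
and it also misses all but at most $|V(T)|+2$ vertices of some cycle.  The order
of $T$ cancels, leaving exactly the bound we need.  Equality can hold only when
$T$ is a path, and then counting leaves gives the same bound in $F$.

Several ingredients come from earlier work.  The count in Lemma~\ref{counting}
is the one used in~\cite{GJST} to recognize connectedness; for single vertices
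it goes back to Manvel~\cite{Man} and Taylor~\cite{Tay}.  Bounds on the overlap
of a cycle with a ball or a card, similar to Lemma~\ref{cycle}, appear
in~\cite{GJST,KNWZ}.  From~\cite{KNWZ,KNWZr} we take the notion of an ambiguous
deck, the statement of Lemma~\ref{degrees}, and the idea of proving it by
counting the cards that are stars.  What is new is the choice of $T$ and the
resulting bounds on the neighborhoods of its copies.  Everything we use is
proved below.

\section{General Tools}

Graphs are finite and simple, and a {\it leaf} is a vertex of degree $1$.
We write $m$ for the number of vertices in a card.

\begin{definition}
For a set $A$ of vertices in a graph $G$, let $N(A)$ be the set of vertices
outside $A$ having a neighbor in $A$, and let $N[A]=A\cup N(A)$.  The set $A$ is
a {\it copy} of a graph $T$ if the induced subgraph $G[A]$ is isomorphic to $T$.
\end{definition}

When $T$ is connected, the components isomorphic to $T$ correspond to the copies
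$A$ with $|N(A)|=0$.  When $T$ is a single vertex, the numbers $|N(A)|$ form the
degree list.  We will use the first lemma in both situations.

\begin{lemma}\label{counting}
Let $G$ and $G'$ be $n$-vertex graphs with the same $m$-deck, and let $T$ be a
graph with at most $m$ vertices.

{\rm(a)} If $|N[A]|<m$ for every copy $A$ of $T$ in $G$, then the same holds in
$G'$.

{\rm(b)} If $|N[A]|\le m$ for every copy $A$ of $T$ in $G$ and in $G'$, then for
each $i$ the two graphs have the same number of copies $A$ of $T$ with
$|N(A)|=i$.
\end{lemma}
\begin{proof}
Let $t=|V(T)|$.  Summing over the copies $A$ of $T$ in $G$, define
$$
f_G(x)=\sum_A(1+x)^{|N(A)|}.
$$
The coefficient of $x^j$ counts the pairs $(A,B)$ such that $A$ is a copy of
$T$, $A\subseteq B\subseteq N[A]$, and $|B|=t+j$.  The number of pairs using a
given set $B$ depends only on the isomorphism class of $G[B]$, so the
$(t+j)$-deck determines this coefficient.  Hence $f_G$ and $f_{G'}$ have the
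same coefficient of $x^j$ for $0\le j\le m-t$.

The condition in (a) says exactly that the coefficient of $x^{m-t}$ is $0$,
which proves (a).  In (b), both polynomials have degree at most $m-t$, so they
are equal.  The desired numbers are the coefficients of $y^i$ in $f_G(y-1)$ and
$f_{G'}(y-1)$.
\end{proof}

To apply Lemma~\ref{counting}, we need upper bounds on neighborhoods.  We give
one for forests and one for graphs with cycles.

\begin{lemma}\label{leaves}
If $A$ induces a tree in a forest $G$, then $G$ has at least $|N(A)|$ leaves.
\end{lemma}
\begin{proof}
For each $v\in N(A)$, start a path with an edge from $A$ to $v$, and continue it
as far as possible.  Since $G$ is acyclic, the path ends at a leaf.  Since also
$G[A]$ is connected, no such path returns to $A$, and no two of them meet outside
$A$.  Thus these leaves are distinct.
\end{proof}

\begin{lemma}\label{cycle}
Let $G$ be a connected graph with finite girth $g$.  If $A$ induces a tree in
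$G$ whose longest path has $p$ vertices, then at least $g-p-2$ vertices of $G$
lie outside $N[A]$.
\end{lemma}
\begin{proof}
Extend $G[A]$ to a tree $R$ with vertex set $N[A]$ by adding one edge of $G$ from
each vertex of $N(A)$ to $A$.  The added vertices are leaves of $R$, so every
path in $R$ has at most $p+2$ vertices.  Extend $R$ to a spanning tree $S$ of
$G$.  Some edge of $G$ is not in $S$, and the path $P$ joining its endpoints in
$S$ has at least $g$ vertices.  Since $P$ and $R$ are subtrees of the tree $S$,
their intersection is a path or is empty.  Hence at most $p+2$ vertices of $P$
lie in $N[A]$.
\end{proof}

\section{The Proof for $n\ge2\ell+1$}

Theorem~\ref{main} is trivial when $\ell=0$, so fix $\ell\ge1$ and
$n\ge2\ell+1$ with $(n,\ell)\ne(5,2)$.  With $m=n-\ell$, we have $m\ge2$ and
$n\le2m-1$.

\begin{definition}
An $m$-deck is {\it ambiguous} if it is shared by an $n$-vertex forest $F$ and
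an $n$-vertex graph $H$ containing a cycle.  Given an ambiguous deck, we fix such
$F$ and $H$, a shortest cycle $Q$ in $H$, and the component $H'$ of $H$
containing $Q$.
\end{definition}

No card of $F$ contains a cycle, so $H$ has girth at least $m+1$.  Also, $F$ and
$H$ have the same $2$-deck and hence the same number of edges.  Thus
\begin{equation}\label{edges}
m+1\le|E(Q)|\le|E(H)|=|E(F)|\le n-1\le2m-2.
\end{equation}
This requires $m\ge3$, and $m=3$ gives the excluded case $(n,\ell)=(5,2)$.
Therefore $m\ge4$, a fact used only in the next lemma.

\begin{lemma}\label{degrees}
For an ambiguous deck, $F$ and $H$ have the same degree list.
\end{lemma}
\begin{proof}
By~\eqref{edges}, at most $m-3$ edges of $H$ are not in $Q$, so $H$ has maximum
degree at most $m-1$.  A vertex of degree $m-1$ must lie on $Q$ and be incident
to $m-3$ edges not in $Q$, which are then all such edges.  Since $m-3\ge1$, two
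vertices of degree $m-1$ would be joined by a chord of $Q$, but a shortest cycle
has no chord.  Hence at most one card is the star $K_{1,m-1}$.

A vertex of degree at least $m$ in $F$ would yield at least $m$ such cards, so
$F$ also has maximum degree at most $m-1$.  Now apply Lemma~\ref{counting}(b)
with $T$ being a single vertex.
\end{proof}

We next find a component that distinguishes $H$ from $F$.

\begin{lemma}\label{surplus}
For an ambiguous deck, some tree with fewer than $m$ vertices occurs as a
component more often in $H$ than in $F$.
\end{lemma}
\begin{proof}
Let $c=n-|E(F)|$; the forest $F$ has $c$ components.  Any $m$ consecutive
vertices of $Q$ form a connected card, so some component of $F$ has at least $m$
vertices.  Thus at most $c-1$ components of $F$ have fewer than $m$ vertices.

The graph $H-V(H')$ has at most $n-(m+1)\le m-2$ vertices, so it is a forest.
Since $H$ has $n-c$ edges and $|E(H')|\ge|V(H')|$, this forest has at least $c$
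more vertices than edges.  Hence at least $c$ components of $H$ are trees with
fewer than $m$ vertices.
\end{proof}

It remains to show that the deck counts the components of this type.

\begin{proof}[Proof of Theorem~\ref{main}]
If the theorem fails, then we have an ambiguous deck.  Let $T$ be a component of
$H$ isomorphic to the tree given by Lemma~\ref{surplus}; note that $T\ne H'$.
Let $t=|V(T)|$, and let $p$ be the number of vertices in a longest path in $T$.
It suffices to show that $|N[A]|\le m$ for every copy $A$ of $T$ in $H$ and in
$F$.  Indeed, Lemma~\ref{counting}(b) with $i=0$ then gives $F$ and $H$ the same
number of components isomorphic to $T$, contradicting the choice of $T$.

First let $A$ be a copy of $T$ in $H$.  If $A$ lies outside $H'$, then so does
$N[A]$, and $|N[A]|\le m-2$.  If $A$ lies in $H'$, then $N[A]$ omits the $t$
vertices of $T$, and by Lemma~\ref{cycle} it omits at least $m-1-p$ vertices of
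$H'$.  Thus
$$
|N[A]|\le(2m-1)-t-(m-1-p)=m-(t-p).
$$
Hence every copy $A$ of $T$ in $H$ satisfies $|N[A]|\le m$, and the inequality is
strict unless $T$ is a path.

Now let $A$ be a copy of $T$ in $F$.  If $T$ is not a path, then $|N[A]|<m$ by
Lemma~\ref{counting}(a).  If $T$ is a path, then $H$ has at most two leaves in
$T$ and none on $Q$, so the number of leaves of $H$ is at most
$$
2+(2m-1)-t-(m+1)=m-t.
$$
By Lemma~\ref{degrees}, $F$ also has at most $m-t$ leaves.  Lemma~\ref{leaves}
now yields $|N(A)|\le m-t$, and so $|N[A]|\le m$, as desired.
\end{proof}

\end{document}
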